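\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathfrak p}
\newcommand{\calc}{\mathcal C}
\newcommand{\calx}{\mathcal X}
\newcommand{\calz}{\mathcal Z}
\newcommand{\calCl}{\mathcal{C}\ell^{\,0}}
\newcommand{\wt}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
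\newtheorem{rem}[thm]{Remark}

\title[A horizontal Ferrero-Washington theorem]
{A horizontal Ferrero-Washington theorem for Carlitz cyclotomic extensions and the index of irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every prime $\pr$ of $\F_q[\theta]$, a positive proportion (bounded below independently of $\pr$) of the components of the Iwasawa module of the $\pr$-cyclotomic extension are zero. Equivalently, a positive proportion of the Bernoulli-Goss numbers are prime to $\pr$. This is a special case of a non-vanishing theorem modulo the characteristic $p$ for Dirichlet $L$-values, valid for every modulus whose radical has large degree. On average over $\pr$ the proportion is at least $63\%$, and our lower bound tends to $100\%$ with $[\F_q:\F_p]$.
\end{abstract}

\keywords{Bernoulli-Goss numbers; index of irregularity; class groups; Cartier operator; function fields; cyclotomic extensions.}
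\subjclass[2020]{11R60; 11R23; 11M38; 11R29}

\maketitle

\section{Introduction}\label{SecIntro}
Let $\F$ be the field with $q=p^e\geq 3$ elements. Put $A=\F[\theta]$ and $F=\F(\theta)$, and write $A_+$ for the set of monic polynomials. For $j\geq1$ the series
\[ Z(X,j):=\sum_{a\in A_+}a^jX^{\deg a} \]
lies in $A[X]$, and $Z(1,j)$ is the value of the Carlitz-Goss $\zeta$-function at $-j$. The {\em Bernoulli-Goss number} $\beta(j)\in A$ is $Z(1,j)$ if $q-1\nmid j$, and the value of $Z(X,j)/(1-X)$ at $X=1$ otherwise.

Let $\pr$ be a prime of $A$ of degree $d$ and let $F_n$ be the field generated by the $\pr^{n+1}$-torsion of the Carlitz module $\Phi$. Let $W$ be the Witt ring of $A/\pr$. The group $\Delta=\Gal(F_0/F)$ has Teichm\"uller characters $\omega_\pr$ and $\wt\omega_\pr$, with values in $A/\pr$ and $W$. The inverse limit $\calc$ of the groups $W\otimes\calCl(F_n)$ is a module over $\Lambda=\varprojlim W[\Gal(F_n/F_0)]$ and splits according to the characters of $\Delta$. Angl\`es, Bandini, Bars and Longhi \cite{ABBL} proved that the Fitting ideal of each $\calc(\wt\omega_\pr^{-i})$, $1\leq i\leq q^d-2$, is generated by a Stickelberger element. They also proved a Ferrero-Washington theorem: this element is not divisible by $p$.

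Our aim is to show that many of these modules vanish altogether. Call the index $i$ {\em regular} for $\pr$ if $\pr\nmid\beta(i)$. By \cite{GS} and \cite{ABBL} (see Corollary \ref{CorEquiv}),
\[ i \text{ is regular}\iff\calc(\wt\omega_\pr^{-i})=0 . \]
For $q-1\nmid i$, regularity is also equivalent to the non-vanishing of the $\pr$-adic $L$-value $L_\pr(1,y,\omega_\pr^i)$ for all $y\in\Z_p$, which is the subject of the question in \cite[Remark 3.20]{ABBL}. The number of irregular $i$ is the {\em index of irregularity} of $\pr$.

Irregular indices occur for infinitely many primes \cite{Fe}; see \cite{Ge} and \cite{AT1} for examples. They are expected to be rare, but, as far as we know, it had not been excluded that almost all indices are irregular. For $\Q(\mu_p)$ the size of the relative class number shows that at most about half of the indices are irregular \cite{Ca}. Here this argument gives nothing, because the genus of $F_0$ is about $dq^d/2$, while there are fewer than $q^d$ indices. Since $p$ is fixed and the conductor grows, the closer classical problem is to count the Dirichlet characters modulo $M$ whose $L$-value is non-zero modulo a fixed prime. For this problem Burungale and Sun \cite{BS} obtain roughly $M^{1/2}$ characters, and we know of no positive proportion result. Over $F$ we prove one.

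Regard Dirichlet characters as having values in $\overline\Q_p$. For $\psi\neq1$, let $L(0,\psi)$ be the value at $s=0$ of the complete $L$-function of $\psi$; it is an algebraic integer. Our main result is the following (see Section \ref{SecFW}).

\begin{thm}\label{ThmFW}
Put $c_q:=2^{-q-2}/(q+1)$. Let $M\in A_+$ and let $d$ be the degree of its radical. Among the characters $\psi$ modulo $M$ with a prescribed restriction to $\F^*$, the proportion for which $L(0,\psi)$ is a $p$-adic unit is at least $c_q-o(1)$ as $d\to\infty$, uniformly in $M$.

In particular, for every prime $\pr$ of degree $d$, a proportion at least $c_q-o(1)$ of the indices in each class modulo $q-1$ are regular.
\end{thm}

The indices $1\leq i\leq q-2$ are always regular, so the proportion of regular indices is bounded below over all primes. An intermediate step bounds the size of the remaining components (see Corollary \ref{CorRank}).

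\begin{thm}\label{ThmRank}
For every prime $\pr$ of degree $d$, at most $q^d/2$ of the $\Lambda$-modules $\calc(\wt\omega_\pr^{-i})$, $1\leq i\leq q^d-2$, fail to be cyclic, and $\dim_{\F_p}\calCl(F_0)[p]<\frac32\,q^d$.
\end{thm}

When $\pr$ varies we obtain much better constants (see Section \ref{SecAverage}).

\begin{thm}\label{ThmAverage}
Fix a class modulo $q-1$, and let $\iota(\pr)$ be the proportion of irregular indices in this class. Put $\gamma:=e(1-1/p)$ and let $d\to\infty$.
\begin{enumerate}
\item One has $\iota(\pr)\leq\frac12+o(1)$ for all but a proportion $o(1)$ of the primes of degree $d$.
\item The mean of $\iota(\pr)$ over the primes of degree $d$ is at most
\[ \frac{1-\exp(-\gamma)}{2\gamma}+o(1) . \]
\end{enumerate}
\end{thm}

The constant in (2) is less than $0.37$ for every $q\geq3$, and less than $1/e=1/[\F:\F_p]$.

\begin{rem}
We expect $\iota(\pr)\to0$ for each fixed $q$. We do not prove this, and the constant $c_q$ is surely far from the truth.
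\end{rem}

We sketch the proof of Theorem \ref{ThmFW}. In Section \ref{SecDet} the $L$-value of a character $\chi$ is written, modulo $p$, as the determinant of a matrix whose size is usually about $d/2$. The determinants of $d$ neighbouring characters are then the values of a single polynomial of degree about $d/2$. Thus half of them are non-zero, unless the polynomial vanishes identically. The difficulty is to exclude identical vanishing. We do so in Section \ref{SecRefl}, for the analogous polynomial in $q$ variables and for a positive proportion of $\chi$. First, a reflection argument shows that the matrix has corank at most one for half of the characters. Second, at a point of corank one, the vanishing of too many derivatives of the determinant would force a Mahler equation to have a rational solution, and we rule this out.

The determinant formula is a case of the trace formulas of Dwork \cite{Dw} and Anderson \cite{An}. The $L$-series in several variables come from the work of Angl\`es and Pellarin \cite{AP}. The reflection argument is an explicit form of the one in Taelman's Herbrand-Ribet theorem \cite{Ta} and in the Spiegelungssatz of Angl\`es and Taelman \cite{AT2}. The zero estimate follows a standard pattern in Mahler's method \cite{Ni}. Finally, bounding the number of irregular pairs by the size of Bernoulli numbers, as in Lemma \ref{LemRoots}, is an old idea, recently used over $\Q$ in \cite{Ch}.

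\section{Basic facts on characters and on the Cartier operator}\label{SecBasic}
Throughout the paper $q$ is fixed, and all asymptotic notation refers to $d\to\infty$. We identify an algebraic closure $\Fb$ of $\F$ with the residue field of $\overline\Q_p$.

\subsection{Characters and their digits}
Let $N\in A_+$ be squarefree of degree $d\geq1$, and let $\calz\subset\Fb$ be its set of roots. The orbits of $\zeta\mapsto\zeta^q$ on $\calz$ correspond to the primes $P\mid N$. Let $\calx$ be the group of characters $(A/N)^*\to\Fb^*$; we extend them to $A$ by zero. Each $\zeta\in\calz$ gives a character $\omega_\zeta\colon a\mapsto a(\zeta)$ of $(A/N)^*$, and $\omega_\zeta^q=\omega_{\zeta^q}$.

For $s\in\Z/(q-1)$ let $\calx_s$ be the set of $\chi$ with $\chi(c)=c^s$ on $\F^*$. These sets have the same cardinality, and multiplication by $\omega_\zeta$ is a bijection $\calx_s\to\calx_{s+1}$.

\begin{defin}
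A {\em model} of $\chi\in\calx$ is a polynomial
\[ g=\prod_{\zeta\in\calz}(\zeta-x)^{j_\zeta}\in\Fb[x] \]
such that $\chi=\prod_\zeta\omega_\zeta^{j_\zeta}$ and each orbit contains a root $\zeta$ with $j_\zeta>0$.
\end{defin}

For a model one has $\chi(a)=\prod_\zeta a(\zeta)^{j_\zeta}$ for all $a\in A$. By expansion in base $q$, each $\chi$ has exactly one model $g_\chi$ whose exponents are at most $q-1$. We call these exponents the {\em digits} of $\chi$, and we put
\[ m(\chi):=\left\lfloor\frac{\deg g_\chi-1}{q-1}\right\rfloor<d . \]
We say that $\chi$ is {\em unramified} at $P\mid N$ if it comes from a character $\chi^{(P)}$ modulo $N/P$. This means that all its digits on the orbit of $P$ equal $q-1$. We say that $\chi$ is {\em split} at $P$ if moreover $\chi^{(P)}(P)=1$.

\begin{defin}
A character $\chi$ is {\em typical} if
\begin{enumerate}
\item $m(\chi)\leq d/2+d^{2/3}$;
\item the primes $P\mid N$ at which $\chi$ is unramified have total degree at most $\sqrt d$;
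\item $\chi$ is not split at any $P\mid N$.
\end{enumerate}
\end{defin}

\begin{lem}\label{LemTypical}
The proportion of typical characters in $\calx$, and hence in each $\calx_s$, is $1-o(1)$, uniformly in $N$.
\end{lem}

\begin{proof}
Put $\Sigma:=\sum_{P\mid N}\deg P/(q^{\deg P}-1)$. The primes of any given degree contribute at most $2$, and those of degree greater than $\log_qd$ contribute $O(1)$ in total. Hence $\Sigma=O(\log d)$.

Choose $\chi$ uniformly. Its digit vectors on the different orbits are independent, and each is uniform among the non-zero vectors. Therefore $\deg g_\chi$ has mean $\frac{q-1}2(d+\Sigma)$ and variance $O(d)$, and Chebyshev's inequality gives (1). The total degree in (2) has mean $\Sigma$, so Markov's inequality gives (2). Finally, the order of $P$ modulo $N/P$ is at least
\[ \max\Big\{1,\frac{d-\deg P}{\deg P}\Big\}\geq \frac d{2\deg P} , \]
so (3) fails with probability at most $2\Sigma/d$.
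\end{proof}

\subsection{The Cartier operator}
Any $\phi$ in $\Fb(x)$ or in $\Fb((x^{-1}))$ can be written uniquely as $\sum_{r=0}^{q-1}x^r\phi_r(x^q)$. We put $C(\phi):=\phi_{q-1}(x)$. The map $C$ is $\Fb$-linear and preserves polynomials. If $\Res$ denotes the coefficient of $x^{-1}$ in $\Fb((x^{-1}))$, then
\begin{equation}\label{EqC}
C\big(u(x^q)\phi\big)=u(x)\,C(\phi),\qquad \deg C(\phi)+1\leq\frac{\deg\phi+1}q,\qquad \Res C(\phi)=\Res\phi .
\end{equation}
For rational $\phi$ and $\xi\in\Fb$ we also have
\begin{equation}\label{EqOrd}
\ord_{\xi^q}C(\phi)\geq\lfloor\ord_\xi(\phi)/q\rfloor .
\end{equation}
Indeed, the first rule in \eqref{EqC}, with $u$ a power of $x-\xi^q$, reduces us to $\phi=a/b$ with $b(\xi)\neq0$. Then $\phi=ab^{q-1}/b_1(x^q)$ for a polynomial $b_1$ with $b_1(\xi^q)\neq0$.

\begin{lem}\label{LemPoles}
Let $g$ be a model of a character, and let $f\in\Fb(x)$ have no finite poles outside $\calz$. Then $f$ is a polynomial in each of the following cases:
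\begin{enumerate}
\item $C(gf)=f$;
\item $C(gf)=(\zeta-x)f$ for some $\zeta\in\calz$ which is not a pole of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $f\neq0$. Put $v_\xi:=\ord_\xi f$ and $j_\xi:=\ord_\xi g$. By \eqref{EqOrd},
\[ v_{\xi^q}\geq\lfloor(v_\xi+j_\xi)/q\rfloor , \]
except possibly for $\xi^q=\zeta$ in case (2). Consider an orbit on which this inequality always holds. The minimum $v$ of the $v_\xi$ satisfies $v\geq\lfloor v/q\rfloor$, so $v\geq-1$. Choosing $\xi$ with $j_\xi>0$ gives $v_{\xi^q}\geq0$, and non-negativity propagates around the orbit. On the orbit of $\zeta$ in case (2), start from $v_\zeta\geq0$ instead.
\end{proof}

\section{$L$-values as determinants}\label{SecDet}
\subsection{The trace formula}
Let $g$ be a polynomial in $x$ of degree $n\geq1$ with leading coefficient $(-1)^n$. Its coefficients may lie in any $\Fb$-algebra, to which we extend $C$ linearly. Put
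\[ m:=\left\lfloor\frac{n-1}{q-1}\right\rfloor,\qquad\text{so that}\qquad (q-1)m<n\leq(q-1)(m+1) . \]
Let $V_g$ be the space of polynomials of degree less than $m$. By \eqref{EqC} it is stable under $U_g\colon f\mapsto C(gf)$. Define
\[ D(g):=\det(1-U_g\mid V_g),\qquad K(g):=\ker(1-U_g\mid V_g) . \]
For fixed $n$, the determinant $D(g)$ is a polynomial of degree at most $m$ in the coefficients of $g$.

\begin{prop}\label{PropTrace}
Let $g=\prod_{j=1}^n(t_j-x)$. Put $\varepsilon=1$ if $q-1\mid n$ and $\varepsilon=0$ otherwise. Then
\[ \sum_{a\in A_+}a(t_1)\cdots a(t_n)X^{\deg a}=(1-X)^\varepsilon\det(1-XU_g\mid V_g) . \]
\end{prop}

\begin{proof}
We recall Dwork's argument. Regard the $t_j$ as variables over the Witt ring of $\Fb$. Let $\Psi$ send $f$ to $\sum_jc_{qj}x^j$, where $gf=\sum_jc_jx^j$. It acts on the polynomials of degree at most $m+1$. Put $g_k:=\prod_{l<k}g(x^{q^l})$. The trace of $\Psi^k$ is the sum of the coefficients of $g_k$ in the degrees divisible by $q^k-1$. Thus
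\[ (q^k-1)\Tr\Psi^k=\sum_{z^{q^k-1}=1}g_k(z) . \]
It follows that
\[ \frac{\det(1-X\Psi)}{\det(1-qX\Psi)}=\prod_O\Big(1-X^{|O|}\prod_{z\in O}g(z)\Big)^{-1}, \]
where $O$ runs over the orbits of $z\mapsto z^q$ on the roots of unity of order prime to $p$. Modulo $p$, the left side is $\det(1-X\Psi)$. The right side is the Euler product of the series in the statement, without its factor $(1-g(0)X)^{-1}$ at $\theta$.

Now $\Psi(xf)=xU_g(f)$, and $\Psi$ multiplies constant terms by $g(0)$. So the series equals $\det(1-XU_g)$ on the polynomials of degree at most $m$. On the quotient of this space by $V_g$, the operator $U_g$ acts by $\varepsilon(-1)^n=\varepsilon$.
\end{proof}

\begin{defin}
For $\chi\in\calx$ with model $g$, and for $k\geq0$, put
\[ D_k(\chi):=D\Big(g\prod_{j=1}^k(t_j-x)\Big)\in\Fb[t_1,\dots,t_k] . \]
We also put $\rho(\chi):=\dim K(g_\chi)$.
\end{defin}

By Proposition \ref{PropTrace}, $D_k(\chi)$ is the value at $X=1$ of
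\[ (1-X)^{-\varepsilon}\sum_{a\in A_+}\chi(a)a(t_1)\cdots a(t_k)X^{\deg a}, \]
where $\varepsilon=1$ exactly when $\chi\in\calx_{-k}$. Hence it does not depend on the model. Using $g_\chi$ and the model $(\zeta-x)g_\chi$ of $\chi\omega_\zeta$, we get
\begin{equation}\label{EqSpec}
\deg_{t_{k+1}}D_{k+1}(\chi)\leq m(\chi)+k+1,\qquad D_{k+1}(\chi)|_{t_{k+1}=\zeta}=D_k(\chi\omega_\zeta)\quad(\zeta\in\calz) .
\end{equation}
Note that $D_0(\chi)\neq0$ if and only if $\rho(\chi)=0$.

\subsection{Class groups}\label{SecClass}
Suppose now that $N$ generates a prime $\pr$. Fix a root $\zeta_0$ and embed $A/\pr$ in $\Fb$ by $\theta\mapsto\zeta_0$, so that $\omega_\pr=\omega_{\zeta_0}$. The description of $D_0$ as a series gives
\begin{equation}\label{EqBeta}
\beta(j)\bmod\pr=D_0(\omega_\pr^j)\qquad(j\geq1) .
\end{equation}

\begin{prop}\label{PropClass}
For $1\leq i\leq q^d-2$, the integer $\rho(\omega_\pr^i)$ is the dimension of the $\omega_\pr^{-i}$-component of $\Fb\otimes_{\F_p}\calCl(F_0)[p]$. It is also the minimal number of generators of the $\Lambda$-module $\calc(\wt\omega_\pr^{-i})$.
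\end{prop}

\begin{proof}
The group $\calCl(F_0)[p]$ is $\Delta$-isomorphic to the group of holomorphic differentials of $F_0$ fixed by the usual Cartier operator \cite[Proposition 10]{Se}. The $e$-th power $\mathbf C$ of that operator is $\F$-linear, and by Galois descent its fixed space is $\F\otimes_{\F_p}\calCl(F_0)[p]$. Extend $\mathbf C$ linearly to the differentials of the field $L:=\Fb\otimes_\F F_0$. Put $x:=1\otimes\theta$, and let $\tau$ be the $\Fb$-linear extension of the $q$-th power map of $F_0$. Then
\[ \mathbf C(\tau(z)\eta)=z\,\mathbf C(\eta),\qquad \mathbf C(\phi\,dx)=C(\phi)\,dx\quad(\phi\in\Fb(x)) . \]

For $\zeta\in\calz$, let $z_\zeta\in\Fb\otimes_\F\Phi[\pr]$ be a non-zero eigenvector of $\Phi_\theta=x+\tau$ with eigenvalue $\zeta$; up to a scalar it is one of Thakur's Gauss sums \cite{Th}. Then $\tau z_\zeta=(\zeta-x)z_\zeta$, and $\Delta$ acts on $z_\zeta$ through $\omega_\zeta$. If $w'$ is the image of a place $w$ of $L$ under Frobenius, then
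\[ q\,v_{w'}(z_\zeta)-v_w(z_\zeta)=v_w(\zeta-x) . \]
These equations determine the divisor of $z_\zeta$. The ramification index of $L/\Fb(x)$ is $q^d-1$ above $\calz$, $q-1$ above $\infty$, and $1$ elsewhere \cite[Chapter 12]{Ro}. So $z_\zeta$ has valuation $q^l$ above $\zeta^{q^{-l}}$ for $0\leq l<d$, valuation $-1$ above $\infty$, and valuation $0$ elsewhere.

Let $i_\zeta$ be the digits of $\chi=\omega_\pr^i$. Put $g:=g_\chi$, $n:=\deg g$ and $z:=\prod_\zeta z_\zeta^{i_\zeta}$, so that $\tau z=gz$. The differentials with character $\chi^{-1}$ are the $f\,dx/z$ with $f\in\Fb(x)$. Above $\calz$ we have $1\leq v_w(z)\leq q^d-2=v_w(dx)$. Above $\infty$ we have $v_w(z)=-n$ and $v_w(dx)=-q$. Hence $f\,dx/z$ is holomorphic exactly when $f$ is a polynomial with $(q-1)\deg f\leq n-q$, that is, when $f\in V_g$. Since
\[ \mathbf C(f\,dx/z)=\mathbf C(gf\,dx/\tau z)=U_g(f)\,dx/z , \]
the first assertion follows.

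By \cite[Theorem 5.1 and its proof]{ABBL}, the module $\calc(\wt\omega_\pr^{-i})$ is finitely generated, and its quotient by the augmentation ideal of $\Lambda$ is the $\wt\omega_\pr^{-i}$-component of $W\otimes\calCl(F_0)$. Nakayama's lemma gives the second assertion.
\end{proof}

\begin{cor}\label{CorEquiv}
For $1\leq i\leq q^d-2$, the conditions $\pr\nmid\beta(i)$, $\rho(\omega_\pr^i)=0$ and $\calc(\wt\omega_\pr^{-i})=0$ are equivalent. If $q-1\nmid i$, they hold if and only if $L_\pr(1,y,\omega_\pr^i)\neq0$ for all $y\in\Z_p$.
\end{cor}

\begin{proof}
The first part follows from \eqref{EqBeta} and Proposition \ref{PropClass}. For the second, one has $L_\pr(1,y,\omega_\pr^i)\equiv\beta(i)\pmod\pr$ for all $y$ by \cite[Corollary 3.16]{ABBL}, while $L_\pr(1,0,\omega_\pr^i)=D_0(\omega_\pr^i)$ by definition.
\end{proof}

\section{Reflection and transversality}\label{SecRefl}
We return to an arbitrary squarefree $N$.

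\subsection{The reflection inequality}
We say that $\chi$ is {\em ramified at $\zeta$} if it is not unramified at the prime of which $\zeta$ is a root.

\begin{prop}\label{PropRefl}
For every $\chi\in\calx$,
\[ \sum_\zeta\max\{\rho(\chi\omega_\zeta^{-1})-1,\,0\}\leq m(\chi) , \]
where the sum is over the $\zeta\in\calz$ at which $\chi\omega_\zeta^{-1}$ is ramified.
\end{prop}

\begin{proof}
Take such a $\zeta$ and put $\chi':=\chi\omega_\zeta^{-1}$. Let $c\geq0$ be minimal such that the digit of $\chi'$ at $\zeta^{q^c}$ is less than $q-1$. It exists and is less than the length of the orbit. The digits of $\chi$ are obtained from those of $\chi'$ by addition with carry: those at $\zeta,\dots,\zeta^{q^{c-1}}$ become $0$, and the next one increases by $1$. Therefore
\[ (\zeta-x)\,g_{\chi'}=g_\chi\,\frac{u(x^q)}{u(x)},\qquad u:=\prod_{l=1}^c(x-\zeta^{q^l}) , \]
and $u(\zeta)\neq0$.

The $f'\in K(g_{\chi'})$ with $f'(\zeta)=0$ form a space of dimension at least $\rho(\chi')-1$. For such an $f'$ put $f:=f'/((\zeta-x)u)$. Then
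\[ C(g_\chi f)=C\big(g_{\chi'}f'/u(x^q)\big)=f'/u=(\zeta-x)f . \]
By Lemma \ref{LemPoles}, $f$ is a polynomial. The degree bound in \eqref{EqC} gives $(q-1)(\deg f+1)\leq\deg g_\chi-q$, so $f\in V_{g_\chi}$.

Thus $f$ lies in the $\zeta$-eigenspace of the operator $x+U_{g_\chi}$ on $\Fb[x]$. This operator does not depend on $\zeta$. The spaces obtained for different $\zeta$ are therefore in direct sum inside $V_{g_\chi}$, which has dimension $m(\chi)$.
\end{proof}

\begin{cor}\label{CorRank}
In each $\calx_s$, the proportion of characters with $\rho(\chi)\leq1$ is at least $\frac12-o(1)$. Moreover Theorem \ref{ThmRank} holds.
\end{cor}

\begin{proof}
Sum the inequality over $\chi\in\calx_{s+1}$. Each typical $\chi'\in\calx_s$ appears on the left at least $d-\sqrt d$ times. By Lemma \ref{LemTypical}, the right side is at most $(\frac12+o(1))\,d\,|\calx_s|$. This proves the first claim.

If $N$ is prime, sum over all $\chi\in\calx$ instead. Each $\chi'\neq1$ appears exactly $d$ times, and
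\[ \sum_\chi m(\chi)\leq\frac1{q-1}\sum_\chi\deg g_\chi=\frac{dq^d}2 . \]
Hence $\sum_{\chi'\neq1}\max\{\rho(\chi')-1,0\}\leq q^d/2$. Now apply Proposition \ref{PropClass}, noting that $\calCl(F_0)[p]^\Delta\simeq\calCl(F)[p]=0$.
\end{proof}

\subsection{Points of corank one}
The next result is the main step. It says that, at a zero of corank one, the determinant can be made non-zero in many directions.

\begin{prop}\label{PropTrans}
Suppose that $\rho(\chi)=1$ and that $\chi$ is not split at any $P\mid N$. Then
\[ \#\{\zeta\in\calz\,:\,D_q(\chi\omega_\zeta^{-q})\neq0\}>\frac{d-m(\chi)}{q+1} . \]
\end{prop}

\begin{proof}
Write $g=g_\chi$, $n=\deg g$ and $m=m(\chi)$. Call a root $\zeta$ {\em bad} if the polynomial $D_q(\chi\omega_\zeta^{-q})$ is zero, and let $b$ be the number of other roots. We assume
\begin{equation}\label{EqAssume}
(q+1)b\leq d-m
\end{equation}
and derive a contradiction.

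\smallskip\noindent{\bf Step 1: a larger model.}
Put $u:=N(x)^q$ and
\[ G:=g\,u(x^q)/u(x)=g\,N(x)^{q(q-1)} . \]
This is a model of $\chi$, and $V_G$ has dimension $m':=m+qd$. We have $C(Guf)=u\,C(gf)$ for every rational $f$, so Lemma \ref{LemPoles} gives $K(G)=uK(g)$. Thus $K(G)$ is spanned by one polynomial $uf$, with $\deg f<m$. Let $\lambda$ be a non-zero linear form on $V_G$ with $\lambda\circ U_G=\lambda$. Since $1-U_G$ has corank one, its adjugate is a non-zero multiple of $v\mapsto\lambda(v)\,uf$.

\smallskip\noindent{\bf Step 2: derivatives.}
Let $\zeta$ be bad. The polynomial $G/(\zeta-x)^q$ is a model of $\chi\omega_\zeta^{-q}$, and every polynomial with leading term $(-x)^q$ has the form $\prod_{j=1}^q(t_j-x)$. Hence
\[ D\big(G+t\,G/(x-\zeta)^j\big)=0\qquad\text{for all }t\in\Fb\text{ and }1\leq j\leq q . \]
Differentiating at $t=0$ gives $\lambda\big(C(Guf/(x-\zeta)^j)\big)=0$. The polynomial $uf/(x-\zeta)^j$ lies in $V_G$, so the invariance of $\lambda$ turns this into
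\[ \lambda\big(uf/(x-\zeta)^j\big)=0\qquad(1\leq j\leq q) . \]
Put $u_1:=\prod_{\zeta\text{ bad}}(x-\zeta)^q$ and $T:=uf/u_1$, and let $h:=\deg u_1$ and $r:=\deg T$. By partial fractions,
\begin{equation}\label{EqKill}
\lambda(x^jT)=0\qquad(0\leq j<h) .
\end{equation}
We have $r+h<m'$, and
\[ h=q(d-b),\qquad r\leq m-1+qb,\qquad \deg G\leq(q-1)(m+1)+q(q-1)d . \]
So \eqref{EqAssume} implies
\begin{equation}\label{EqIneq}
qr\leq h\qquad\text{and}\qquad\deg G+r<q(h+1) .
\end{equation}

\smallskip\noindent{\bf Step 3: a rational solution of a Mahler equation.}
Put $H:=\sum_{j<m'}\lambda(x^j)x^{-j-1}$, so that $\lambda(v)=\Res(Hv)$ on $V_G$. By \eqref{EqC}, the invariance of $\lambda$ means that
\[ G\,H(x^q)-H(x)=\Xi+O(x^{-m'-1}) \]
for a polynomial $\Xi$. By \eqref{EqKill}, $TH=S+O(x^{-h-1})$ for a polynomial $S$. The rational function $R:=S/T$ therefore vanishes at infinity and satisfies
\begin{equation}\label{EqApprox}
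H-R=O(x^{-r-h-1}) .
\end{equation}
It follows that $G\,R(x^q)-R(x)-\Xi$ has degree at most
\[ \max\{\deg G-q(r+h+1),\ -r-h-1\}, \]
which is less than $-(q+1)r$ by \eqref{EqIneq}. But its denominator divides $T(x)T(x^q)$, of degree $(q+1)r$. Hence it is zero:
\begin{equation}\label{EqMahler}
G\,R(x^q)-R(x)=\Xi .
\end{equation}

\smallskip\noindent{\bf Step 4: $R=0$.}
Suppose that $R$ has a pole $\xi\in\Fb$, and write $o_\xi:=-\ord_\xi R$. By \eqref{EqMahler},
\[ \ord_\xi G=q\,o_{\xi^q}-o_\xi . \]
In particular $\xi^q$ is again a pole, so this equality holds on the whole orbit $O$ of $\xi$. Summing it over $O$ shows that $G$ vanishes somewhere on $O$. Thus $O$ is the orbit of a prime $P\mid N$.

Put $u_P:=\prod_{\xi\in O}(x-\xi)^{o_\xi}$. Then $G=G_1\,u_P(x^q)/u_P(x)$, where $G_1$ is the product of the factors $(\zeta-x)^{\ord_\zeta G}$ with $\zeta\notin O$. Since $\omega_\xi^q=\omega_{\xi^q}$, the character $\chi$ is unramified at $P$. Write $R=w/u_P$, where $w$ has no zeros or poles on $O$. Equation \eqref{EqMahler} becomes $G_1w(x^q)-w(x)=u_P\Xi$, so $G_1(\xi)w(\xi^q)=w(\xi)$ for $\xi\in O$. Taking the product over $O$ gives
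\[ \chi^{(P)}(P)=\prod_{\xi\in O}G_1(\xi)=1 . \]
Thus $\chi$ is split at $P$, contrary to hypothesis. So $R$ is a polynomial vanishing at infinity, that is, $R=0$.

\smallskip\noindent{\bf Step 5: conclusion.}
Let $k<m'$ be minimal with $\lambda(x^k)\neq0$. By \eqref{EqApprox} we have $k\geq h$. Put $k':=q(k+1)-1-\deg G$. Then $k'\geq0$ by \eqref{EqIneq}, and $k'<k$ because $(q-1)(k+1)\leq(q-1)m'<\deg G$. The polynomial $U_G(x^{k'})$ has degree exactly $k$. Hence
\[ \lambda(x^{k'})=\lambda\big(U_G(x^{k'})\big)\neq0 , \]
which contradicts the minimality of $k$.
\end{proof}

\section{The horizontal Ferrero-Washington theorem}\label{SecFW}
Fix $s\in\Z/(q-1)$. For $0\leq k\leq q$, let $\sigma_k$ be the proportion of $\chi\in\calx_{s-k}$ for which the polynomial $D_k(\chi)$ is non-zero. We want a lower bound for $\sigma_0$.

\begin{lem}\label{LemTop}
One has $\sigma_q\geq\frac1{4(q+1)}-o(1)$.
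\end{lem}

\begin{proof}
The number of pairs $(\chi,\zeta)\in\calx_s\times\calz$ with $D_q(\chi\omega_\zeta^{-q})\neq0$ is $\sigma_q\,d\,|\calx_s|$. If $\rho(\chi)=0$, every $\zeta$ gives such a pair, since $D_q(\chi\omega_\zeta^{-q})$ takes the value $D_0(\chi)$ at $(\zeta,\dots,\zeta)$. If $\chi$ is typical and $\rho(\chi)=1$, Proposition \ref{PropTrans} provides at least $(\frac1{2(q+1)}-o(1))\,d$ pairs. By Lemma \ref{LemTypical} and Corollary \ref{CorRank}, these two cases cover a proportion at least $\frac12-o(1)$ of $\calx_s$.
\end{proof}

\begin{lem}\label{LemDown}
For $0\leq k<q$ one has $\sigma_k\geq\frac12\sigma_{k+1}-o(1)$.
\end{lem}

\begin{proof}
Let $\chi\in\calx_{s-k-1}$ be typical with $D_{k+1}(\chi)\neq0$. View $D_{k+1}(\chi)$ as a polynomial in $t_{k+1}$ over $\Fb(t_1,\dots,t_k)$. By \eqref{EqSpec} it has at most $(\frac12+o(1))\,d$ roots, and $D_k(\chi\omega_\zeta)\neq0$ for every other $\zeta\in\calz$. On the other hand, the number of pairs $(\chi,\zeta)\in\calx_{s-k-1}\times\calz$ with $D_k(\chi\omega_\zeta)\neq0$ is $\sigma_k\,d\,|\calx_s|$.
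\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFW}]
Let $N$ be the radical of $M$. The two lemmas give $\sigma_0\geq c_q-o(1)$, uniformly in $N$.

The kernel of $(A/M)^*\to(A/N)^*$ is the $p$-Sylow subgroup. So reduction to $\Fb$ is a surjective homomorphism $\psi\mapsto\chi$ from the characters modulo $M$ to $\calx$. Prescribing $\psi|_{\F^*}$ amounts to prescribing $s$.

For $\psi\neq1$, the complete $L$-function of $\psi$ is a polynomial with algebraic integer coefficients in the usual variable $X$, and $L(0,\psi)$ is its value at $X=1$. The polynomial $\sum_{a\in A_+}\psi(a)X^{\deg a}$ is its product with the inverse Euler factors at $\infty$ and at the primes dividing $N$. The factor at $\infty$ is $1-X$ if $s=0$, and $1$ otherwise. Therefore $D_0(\chi)$ is the reduction of an integral multiple of $L(0,\psi)$. Whenever $D_0(\chi)\neq0$, the value $L(0,\psi)$ is a unit. The last assertion of the theorem follows from \eqref{EqBeta}.
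\end{proof}

\section{Application to Bernoulli-Goss numbers: averaging over the prime}\label{SecAverage}
We now let $\pr$ run through the primes of degree $d$; their number is $(1+o(1))q^d/d$. Put $Q:=q^d-1$. For $i\in\Z/Q$, let $\delta(i)$ be the proportion of these primes with $D_0(\omega_\pr^i)=0$. The integer $m(i):=m(\omega_\pr^i)$ depends only on $i$.

In this section $i$ is chosen uniformly in $\Z/Q$. Up to an event of probability $O(q^{-d})$, its digits are independent and uniform, both in base $q$ and in base $p$. ``Almost all'' means all but a proportion $o(1)$.

\subsection{Two bounds for $\delta(i)$}
\begin{lem}\label{LemRoots}
One has $\delta(pi)=\delta(i)$. For $1\leq j\leq Q$ one has $\delta(j)\leq(1+o(1))\,m(j)\,j/Q$.
\end{lem}

\begin{proof}
The description of $D_0$ as a series shows that $D_0(\chi^p)=D_0(\chi)^p$, which gives the first claim. Write $j=\sum_kj_kq^k$ in base $q$. Since $a^{q^k}=a(\theta^{q^k})$, Proposition \ref{PropTrace} gives
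\[ \beta(j)=D\Big(\prod_k(\theta^{q^k}-x)^{j_k}\Big) . \]
Hence $\deg\beta(j)\leq m(j)j$. By \cite[Lemma 3.13]{ABBL}, $\beta(j)\equiv1\pmod{\theta^q-\theta}$, so $\beta(j)\neq0$. It therefore has at most $m(j)j/d$ prime factors of degree $d$.
\end{proof}

This bound tends to zero when $i$ has a run of zero digits of length $L$ with $q^L/d\to\infty$. Such indices are rare, but almost every index is adjacent to one.

\begin{lem}\label{LemLine}
One has $D_1(\omega_\pr^i)\neq0$ for almost all pairs $(\pr,i)$. Consequently, for almost all pairs,
\[ \#\{0\leq c<d\,:\,D_0(\omega_\pr^{i+q^c})=0\}\leq(\tfrac12+o(1))\,d . \]
\end{lem}

\begin{proof}
Choose $L$ with $q^L\asymp d\sqrt{\log d}$. For $L\leq c<d-L$, let $E_c$ be the event that, for some $1\leq b<L$, the base $q$ digits of $i$ satisfy
\[ i_{c-L+b}=\dots=i_{c-1}=0,\qquad i_c=\dots=i_{c+b-1}=q-1,\qquad i_{c+b}\neq q-1 . \]
Its probability is $(L-1)(1-1/q)q^{-L}$, and $E_c$ and $E_{c'}$ are independent when $|c-c'|\geq2L$. If $c<c'$ and both events occur, the run of zeros ending at $c'-1$ lies entirely above the run of digits $q-1$ starting at $c$. So $E_c\cap E_{c'}$ has probability at most $L^2q^{-2L}$. The number $Y$ of events which occur therefore has mean $\E Y\asymp\sqrt{\log d}$ and variance at most $\E Y+o(1)$. By Chebyshev's inequality, some $E_c$ occurs for almost all $i$.

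If $E_c$ occurs, then $i+q^c$ has $L$ consecutive zero digits and a non-zero digit. Multiplying by a power of $q$, we can move it into the range $1\leq j<q^{d-L}$. Lemma \ref{LemRoots} gives $\delta(i+q^c)=O(dq^{-L})=o(1)$. By \eqref{EqSpec}, $D_0(\omega_\pr^{i+q^c})$ is a value of $D_1(\omega_\pr^i)$, so this polynomial is non-zero for almost all $\pr$. The last assertion follows from \eqref{EqSpec} and Lemma \ref{LemTypical}.
\end{proof}

\subsection{The smallest conjugate of an index}
Put $K:=\lceil2\log_pd\rceil$. For $k\in\Z/ed$, let $x_k(i)$ be the fractional part $\{p^ki/Q\}$ truncated after $K$ digits in base $p$. It depends only on $K$ cyclically consecutive base $p$ digits of $i$. Define
\[ w(i):=\min\big\{1,\ d\min_kx_k(i)\big\} . \]

\begin{lem}\label{LemW}
Uniformly in $c$, one has $w(i+q^c)=w(i)$ for almost all $i$. Moreover
\[ \E\,w\leq\frac{1-\exp(-\gamma)}\gamma+o(1) . \]
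\end{lem}

\begin{proof}
For almost all $i$, adding $q^c$ changes only digits among the $K$ which start at that position. This affects a fixed set of at most $2K$ of the $x_k$. The value of $w$ can change only if one of these is less than $1/d$ for $i$ or for $i+q^c$. That event has probability $O(K/d)$.

For the second claim fix $0<t<1$ and put $y:=t/d$. Let $\alpha$ be uniform in $[0,1)$, and let $B_k$ be the event $y/p\leq\{p^k\alpha\}<y$, of probability $(1-1/p)y$. If $B_0$ and $B_l$ both occur, with $l\geq1$, then $p^l\alpha\in[j,j+y)$ for an integer $1\leq j<p^ly$. So any two distinct events $B_k$ intersect with probability at most $y^2$.

It follows that, among $b:=\lfloor\sqrt d\rfloor$ consecutive values of $k$, one has some $x_k(i)<y$ with probability at least
\[ b(1-1/p)y-b^2y^2=(1+o(1))\,b(1-1/p)y . \]
There are $(1+o(1))ed/b$ such blocks involving disjoint sets of digits. Therefore $w(i)>t$ has probability at most $\exp(-\gamma t)+o(1)$. Integrate over $t\in(0,1)$.
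\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAverage}]
The index $i=0$ is negligible. Write $\E_s$ for the mean over $i\equiv s\pmod{q-1}$. For each $c$, the map $i\mapsto i+q^c$ sends the class $s-1$ bijectively to the class $s$.

By Markov's inequality, for almost all $\pr$ the bound of Lemma \ref{LemLine} holds for almost all $i$. Averaging it over the class $s-1$ proves (1).

For (2), note that $m(p^ki)$ depends only on $k$ modulo $e$. By Lemma \ref{LemTypical}, for almost all $i$ it is at most $(\frac12+o(1))d$ for every $k$. Also $\{p^ki/Q\}\leq x_k(i)+d^{-2}$. Thus Lemma \ref{LemRoots} gives
\[ \E_s[\delta\,\mathbf 1_{w<1}]\leq\tfrac12\,\E_s[w\,\mathbf 1_{w<1}]+o(1) . \]
For the other indices, Lemmas \ref{LemLine} and \ref{LemW} give
\begin{align*}
\E_s[\delta\,\mathbf 1_{w=1}]&=\E_{s-1}\Big[\mathbf 1_{w(i)=1}\cdot\frac1d\sum_{c=0}^{d-1}\delta(i+q^c)\Big]+o(1)\\
&\leq\tfrac12\,\E_{s-1}[\mathbf 1_{w=1}]+o(1) .
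\end{align*}
By Lemma \ref{LemW} with $c=0$, the distribution of $w$ is the same on all classes modulo $q-1$, up to $o(1)$. Adding the two bounds gives $\E_s\delta\leq\frac12\E\,w+o(1)$. Since $\E_s\delta$ is the mean of $\iota(\pr)$ up to $o(1)$, Lemma \ref{LemW} completes the proof.
\end{proof}

Both bounds of this section compare the degree of a polynomial with a number of points of the same order of magnitude. This is why, for fixed $q$, they stop at a constant proportion.

\begin{quest}
For fixed $q$, is the index of irregularity of $\pr$ equal to $o(q^{\deg\pr})$, at least for almost all $\pr$?
\end{quest}

\end{document}
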